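\documentclass{scrartcl}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\norm}[1]{\left\| #1 \right\|}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\ran}{\operatorname{ran}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\supp}{\operatorname{supp}}
\renewcommand{\Re}{\operatorname{Re}}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lm}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{cond}[thm]{Condition}
\newtheorem{ex}[thm]{Example}

\title{Adiabatic theorems under a non-resonance condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\small
We prove an adiabatic theorem in operator norm, without spectral gap, for
non-unitary evolutions and invariant projections $P(t)$ of arbitrary rank and
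spectral type. Its spectral hypothesis is a non-resonance condition at those
points of the imaginary axis where the two parts of the spectrum meet. Together
with a localization condition at high energies, this is sufficient in every
Hilbert space. It is sufficient in reflexive spaces if $P'(t)$ is compact, and in
all Banach spaces if there are only countably many such points. For families of
mutually similar generators it is also necessary. The theorem extends the gapless
theorems of Avron and Elgart, of Teufel, of Avron, Fraas, Graf and Grech, and of
Schmid, and it shows that the resolvent estimates assumed in Schmid's theorems are
superfluous. We also prove that the rate $1/T$ requires a gap only on the
imaginary axis. Counterexamples delimit the hypotheses, and the Dirac sea of
massless particles serves as an application.
\end{abstract}

\noindent{\small\emph{Mathematics Subject Classification:} 34E15, 34G10, 47D06\\
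\emph{Key words:} adiabatic theorem, non-unitary evolution, gap condition, averaging}

\bigskip
\noindent
Throughout, $X$ is a complex Banach space, $\B(X)$ is the algebra of bounded
operators on $X$, $I:=[0,1]$ and $\Delta:=\{(s,t)\in I^2:s\le t\}$. Integrals of
operators are taken in the strong sense.

\section{What is at issue?}

\subsection{The setting and the question}

Let $A(t)$, $t\in I$, generate bounded semigroups on $X$, and let $U_T(t,s)$ be the
evolution of $y'=TA(t)y$, assumed bounded uniformly in $T>0$. Let $P(t)$ be a
bounded projection commuting with $A(t)$, and put $Q(t):=1-P(t)$. We ask when
\begin{equation}\label{eq:ad}
\sup_{(s,t)\in\Delta}\norm{Q(t)U_T(t,s)P(s)}\longrightarrow0\qquad(T\to\infty).
\end{equation}
Our answer involves the \emph{coupling} and the \emph{contact set},
\[
L(t):=Q(t)P'(t)P(t),\qquad
\Gamma(t):=\sigma\bigl(A(t)|_{P(t)X}\bigr)\cap\sigma\bigl(A(t)|_{Q(t)X}\bigr)\cap i\R .
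\]

\subsection{What has been proved so far?}

If $P(t)$ is the Riesz projection of a uniformly isolated compact part of the
spectrum, then \eqref{eq:ad} holds with rate $1/T$ under suitable regularity
assumptions. See Kato~\cite{Ka} and Avron, Seiler and Yaffe~\cite{ASY} for
skew-adjoint $A(t)$, and Abou Salem~\cite{AS} and Schmid~\cite[Satz~5.2]{S11} for
semigroup generators. Convergence survives if the gap closes at finitely many times
\cite[Satz~5.8]{S11}, or at countably many times with finitely many accumulation
points~\cite{S19}.

Avron and Elgart~\cite{AE}, Bornemann~\cite{Bo} and Teufel~\cite{Te} dispensed with
the gap for eigenprojections of finite rank of skew-adjoint operators.
Schmid~\cite[Satz~6.4]{S11} carried this over to Banach spaces. In his theorem,
which is our point of departure, $P(t)$ has finite rank or corank and belongs to a
continuously differentiable curve of eigenvalues $\lambda(t)$. A segment
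$\lambda(t)+\delta e^{i\vartheta}$, $0<\delta\le\delta_0$, must lie in the resolvent
set, with
\begin{equation}\label{eq:old}
\norm{(\lambda(t)+\delta e^{i\vartheta}-A(t))^{-1}}\le M_0/\delta .
\end{equation}
Avron, Fraas, Graf and Grech~\cite{AFGG} independently treated the eigenvalue $0$.
The strongest results we know of are Schmid's later ones \cite{S19,S18}. They admit
non-semisimple eigenvalues, finitely many eigenvalue curves and time-dependent
domains. They still concern eigenvalues, they use finite rank to get convergence in
norm, and they assume \eqref{eq:old} for the resolvent reduced to $Q(t)X$. In the
unitary case Elgart and Schenker~\cite{ES} obtain convergence in norm for continuous
functions of the Hamiltonian, and strong convergence for a larger class of functions
that includes eigenprojections.

\subsection{What does this paper add?}

We call $L(t)$ \emph{non-resonant} if
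\begin{equation}\label{eq:NR}
\lim_{\delta\searrow0}\ \delta^2
\norm{(\lambda+\delta-A(t))^{-1}L(t)(\lambda+\delta-A(t))^{-1}}=0
\quad\text{for every }\lambda\in\Gamma(t).
\end{equation}
No rate and no uniformity in $\lambda$ or $t$ is asked for. We also need $L(t)$ to
be \emph{localized} in the sense of Section~\ref{s:frozen}. This is automatic if
$L(t)$ is compact, or if one of the two parts of $A(t)$ is bounded.

Our main result is Theorem~\ref{thm:main}. Under mild regularity assumptions it
gives \eqref{eq:ad} whenever, for almost every $t$, the coupling is localized and
non-resonant and one of the following holds:
\begin{center}
(a) $X$ is a Hilbert space;\quad (b) $X$ is reflexive and $L(t)$ is compact;\quad
(c) $\Gamma(t)$ is countable.
\end{center}
This goes beyond the results above in three ways.
\begin{itemize}
\item $P(t)$ need not have finite rank or belong to eigenvalues. For instance, the
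theorem of Avron and Elgart holds for the spectral projections of arbitrary Borel
sets, provided $P'(t)$ is compact (Corollary~\ref{cor:refl}).
\item For eigenvalues, the segment in the resolvent set, the estimate
\eqref{eq:old}, its reduced version and the regularity of $\lambda$ can all be
deleted (Corollary~\ref{cor:eig}).
\item A gap may close on any null set of times (Corollary~\ref{cor:null}).
\end{itemize}
For the families $\Theta(t)^{-1}A_0\Theta(t)$, non-resonance is necessary for
\eqref{eq:ad} (Proposition~\ref{prop:nec}). Neither localization nor the alternative
(a)--(c) can be omitted (Examples~\ref{ex:loc} and~\ref{ex:horo}). We do not claim
necessity for general families, and Theorem~\ref{thm:main} gives no rate. If
$\Gamma(t)$ is empty for all $t$, however, Theorem~\ref{thm:gap} gives the rate
$1/T$, although the two spectra may overlap in the open left half-plane.

Section~\ref{s:prep} shows that non-resonance makes a certain time average vanish
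for each frozen generator. Section~\ref{s:evol} passes from the frozen generators to
$U_T$. The adiabatic theorems follow in Sections~\ref{s:gap} and~\ref{s:nogap}, and
the application in Section~\ref{s:appl}.

Several ideas are borrowed. The comparison evolution and the integration by parts
with commutators come from \cite{Ka,ASY,AE}. Freezing coefficients on short
intervals is the classical device of averaging theory, and time averaging was
applied to gapless adiabatic problems in~\cite{FS}. The comparison of two evolutions
through an integrated perturbation is used systematically in~\cite{BFGY}. For a
constant bounded fast generator, the role of ergodic means and of the imaginary
spectrum appears in \cite{BFNPY,BZ}. In Proposition~\ref{prop:frozen} we adapt the
limit isometric semigroup of Lyubich and V\~u~\cite{LV}, and the Plancherel argument
behind the Gearhart--Pr\"uss theorem (see~\cite{DS}).

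\section{Preparations}\label{s:prep}

\subsection{Regularity of operator-valued maps}

As in \cite[Section~2.1]{S19}, we write $B\in W^{1,1}_*$ if
$B(t)-B(s)=\int_s^tB'(r)\,dr$ for a strongly measurable $B'$ whose norm has an
integrable majorant $b$. Strongly continuously differentiable maps belong to this
class. It is closed under products and inverses, with the usual rules of
differentiation. Its members are norm continuous and satisfy
\begin{equation}\label{eq:shift}
\int\norm{B(r+h)-B(r)}\,dr\le|h|\,\norm b_{L^1},
\end{equation}
where the integral extends over all $r$ for which the integrand is defined. By
$L^1(I,\B(X))$ and $W^{1,1}(I,\B(X))$ we mean the Bochner spaces for the operator
norm.

\subsection{Long-time behaviour of bounded semigroups}

For the rest of this section, $A$ generates a strongly continuous semigroup $S$ on
$X$ with $\norm{S(a)}\le M$ for $a\ge0$. We quote two theorems.

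\begin{thm}[Arendt, Batty \cite{AB}; Lyubich, V\~u \cite{LV}]\label{thm:ABLV}
If $\sigma(A)\cap i\R$ is countable and $\lambda-A$ has dense range for every
$\lambda\in i\R$, then $S(a)x\to0$ as $a\to\infty$ for every $x\in X$.
\end{thm}

\begin{thm}[Jacobs, de Leeuw, Glicksberg; see {\cite[Section~V.2]{EN}} and
\cite{EFNS}]\label{thm:JdLG}
Suppose that all orbits of $S$ are relatively weakly compact, as they are for
reflexive $X$. Then $X$ is the direct sum of two closed subspaces $X_r$ and $X_s$.
Here $X_r$ is the closed span of the eigenvectors of $A$ with eigenvalues in $i\R$,
and $X_s$ consists of those $y$ for which
\begin{equation}\label{eq:aws}
\frac1\tau\int_0^\tau|g(S(a)y)|\,da\longrightarrow0\quad(\tau\to\infty)
\qquad\text{for all }g\in X^*.
\end{equation}
If all orbits are relatively norm compact, then $S(a)y\to0$ for every $y\in X_s$.
\end{thm}

The convergence in \eqref{eq:aws} is uniform in $\norm g\le1$, as Jones and
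Lin~\cite{JL} observed in discrete time. To see this, let $\Omega$ be the weak$^*$
closure of $\{S(a)^*g:a\ge0,\ \norm g\le1\}$, which is compact and invariant. For
$f\in C(\Omega)$ put $f_\tau(g):=\tau^{-1}\int_0^\tau f(S(a)^*g)\,da$, and take
$f(g):=|g(y)|$. The sequence $(f_n)$ is bounded in $C(\Omega)$ and tends to $0$
pointwise, hence weakly. By Mazur's theorem, some convex combination $\tilde f$ of
the $f_n$ has norm below a given $\varepsilon$. Since
$\|f_\tau-\tilde f_\tau\|_\infty=O(1/\tau)$, we get
$\limsup_\tau\norm{f_\tau}_\infty\le\varepsilon$.

\subsection{Averages for a frozen generator}\label{s:frozen}

Put $R:=(1-A)^{-1}$. We call $K\in\B(X)$ \emph{localized} (for $A$) if it lies in
the norm closure of $R\,\B(X)+\B(X)R$. The operators $J_n:=n(n-A)^{-1}$ are bounded
by $M$, tend to $1$ strongly, and satisfy
\begin{equation}\label{eq:J}
J_n=nR\,(1+(n-1)R)^{-1},\qquad\norm{(1-J_n)R}\le M(M+1)/n .
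\end{equation}
Hence $K$ is localized if and only if $\norm{(1-J_n)K(1-J_n)}\to0$. In particular,
compact operators are localized. So are $KP$ and $PK$ for any $K$ and any projection
$P$ with $PX\subset D(A)$ that commutes with $A$.

For $K\in\B(X)$ define
\[
\M_\tau K:=\frac1\tau\int_0^\tau S(\tau-a)KS(a)\,da,\qquad
\nu(K):=\limsup_{\tau\to\infty}\norm{\M_\tau K}.
\]
Then $\nu$ is a seminorm with $\nu(K)\le M^2\norm K$. If $B_1,B_2$ commute with $S$,
then $\nu(B_1KB_2)\le\norm{B_1}\nu(K)\norm{B_2}$.

\begin{lm}\label{lm:nu}
Let $K\in\B(X)$.
\begin{itemize}
\item[(i)] $\nu\bigl(\int S(\sigma-a)KS(a)\,d\mu(a)\bigr)=\nu(K)$ for every
probability measure $\mu$ on an interval $[0,\sigma]$.
\item[(ii)] $\nu([S(\sigma),K])=0$ for $\sigma\ge0$, and $\nu([(z-A)^{-1},K])=0$ for
$\Re z>0$.
\end{itemize}
\end{lm}

\begin{proof}
For $0\le a\le\sigma$ we have
$\tau\M_\tau(S(\sigma-a)KS(a))=\int_a^{\tau+a}S(\tau+\sigma-r)KS(r)\,dr$. This
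differs from $(\tau+\sigma)\M_{\tau+\sigma}K$ by at most $\sigma M^2\norm K$ in
norm, which proves (i). The choices $a=0$ and $a=\sigma$ give
$\norm{\M_\tau[S(\sigma),K]}\le2\sigma M^2\norm K/\tau$. This bound and its integral
against $e^{-z\sigma}$ prove (ii).
\end{proof}

Now let $P$ be a bounded projection with $PA\subset AP$. Put $Q:=1-P$ and
$\Gamma:=\sigma(A|_{PX})\cap\sigma(A|_{QX})\cap i\R$, and let $K=QKP$. For
$\lambda\in i\R$ and $\delta>0$ set
\[
E_{\lambda,\delta}:=\delta(\lambda+\delta-A)^{-1},\qquad
\eta(\lambda,\delta):=\norm{E_{\lambda,\delta}KE_{\lambda,\delta}},
\]
and note that $\norm{E_{\lambda,\delta}}\le M$. In accordance with \eqref{eq:NR}, $K$
is \emph{non-resonant} if $\eta(\lambda,\delta)\to0$ as $\delta\searrow0$ for all
$\lambda\in\Gamma$. For $\lambda\in i\R\setminus\Gamma$ this convergence is automatic,
because $E_{\lambda,\delta}Q$ or $PE_{\lambda,\delta}$ tends to $0$ in norm.

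\begin{lm}\label{lm:NR}
\begin{itemize}
\item[(i)] If $K$ is compact and $KX\subset\overline{\ran}(\lambda-A)$ for every
$\lambda\in\Gamma$, then $K$ is non-resonant.
\item[(ii)] If $K$ is compact, $X$ is reflexive, and $A|_{PX}$ and $A|_{QX}$ have no
common eigenvalue in $i\R$, then $K$ is non-resonant.
\item[(iii)] If $K$ is localized and non-resonant, then
$\eta^*(\delta):=\sup_{\lambda\in i\R}\eta(\lambda,\delta)\to0$ as $\delta\searrow0$.
\end{itemize}
\end{lm}

\begin{proof}
(i) We have $E_{\lambda,\delta}(\lambda-A)x=\delta(1-E_{\lambda,\delta})x\to0$. So
$E_{\lambda,\delta}\to0$ strongly on $\overline{\ran}(\lambda-A)$, and
$\norm{E_{\lambda,\delta}K}\to0$ by compactness.

(ii) By the mean ergodic theorem, $E_{\lambda,\delta}$ converges strongly to a
projection $E_\lambda$ onto $\ker(\lambda-A)$, and the adjoints converge strongly as
well. By compactness, $\eta(\lambda,\delta)\to\norm{E_\lambda QKPE_\lambda}$. The
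projection $E_\lambda$ commutes with $P$, so by hypothesis one of $E_\lambda Q$ and
$PE_\lambda$ vanishes.

(iii) The resolvent identity gives
\[
E_{\lambda',\delta'}=E_{\lambda,\delta}\;\delta^{-1}
\bigl(\delta'+(\lambda+\delta-\lambda'-\delta')E_{\lambda',\delta'}\bigr).
\]
Thus $\eta(\lambda',\delta')\le(1+2M)^2\eta(\lambda,\delta)$ whenever
$|\lambda'-\lambda|\le\delta$ and $\delta'\le\delta$. A finite covering now shows that
$\eta(\cdot,\delta)\to0$ uniformly on compact subsets of $i\R$. The resolvent identity
also gives $\norm{E_{\lambda,\delta}R}\le2M/|\lambda|$ for $\delta\le1$. As $K$ is
localized, it follows that $\sup_{\delta\le1}\eta(\lambda,\delta)\to0$ as
$|\lambda|\to\infty$.
\end{proof}

The next proposition contains all the spectral theory needed for the main theorem.

\begin{prop}\label{prop:frozen}
Let $K=QKP$. If $\nu(K)=0$, then $K$ is non-resonant. Conversely, let $K$ be localized
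and non-resonant. Then $\nu(K)=0$ in each of the following cases:
\textup{(a)} $X$ is a Hilbert space; \textup{(b)} $X$ is reflexive and $K$ is compact;
\textup{(c)} $\Gamma$ is countable.
\end{prop}

\begin{proof}
The first claim follows from the convolution formula
\[
E_{\lambda,\delta}KE_{\lambda,\delta}
=\delta^2\int_0^\infty e^{-(\lambda+\delta)\tau}\,\tau\M_\tau K\,d\tau .
\]

\emph{Case (a).} Fix $\delta>0$ and write $\rho_\omega:=(\delta+i\omega-A)^{-1}$.
Then $\rho_\omega^2K\rho_\omega^2$ is the Laplace transform, at $\delta+i\omega$, of
\[
H(\sigma):=\int_0^\sigma(\sigma-a)\,a\;S(\sigma-a)KS(a)\,da .
\]
For unit vectors $x,y$, Plancherel's theorem bounds both
$\int_\R\norm{\rho_\omega x}^2d\omega$ and $\int_\R\norm{\rho_\omega^*y}^2d\omega$ by
$\pi M^2/\delta$. Fourier inversion at $\sigma:=1/\delta$ therefore yields
\[
|\langle y,H(\sigma)x\rangle|
\le\frac e{2\pi}\int_\R\norm{\rho_\omega^*y}\norm{\rho_\omega K\rho_\omega}
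\norm{\rho_\omega x}\,d\omega\le\frac e2M^2\sigma^3\eta^*(\delta).
\]
Since $6\sigma^{-3}(\sigma-a)a\,da$ is a probability measure on $[0,\sigma]$,
Lemma~\ref{lm:nu}(i) gives
$\nu(K)=\nu(6\sigma^{-3}H(\sigma))\le3eM^4\eta^*(\delta)$. Now let $\delta\searrow0$
and use Lemma~\ref{lm:NR}(iii).

\emph{An isometric semigroup.} For the other two cases, consider the space of
localized operators $C=QCP$ with the seminorm $\nu$. Let $\mathcal X$ be the completion
of its quotient by $\ker\nu$, and write $[C]$ for the class of $C$. By
Lemma~\ref{lm:nu},
\[
\Sigma(a)[C]:=[S(a)C]=[CS(a)]
\]
defines a semigroup of isometries on $\mathcal X$. The classes $[RQCP]$ and $[QCPR]$
with $C\in\B(X)$ span a dense subspace, and $a\mapsto S(a)R$ is norm continuous. So
$\Sigma$ is strongly continuous. Take Laplace transforms on these classes and use
Lemma~\ref{lm:nu}(ii). By density, the generator $\Lambda$ of $\Sigma$ satisfies
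\begin{equation}\label{eq:res}
(z-\Lambda)^{-1}[C]=[(z-A)^{-1}C]=[C(z-A)^{-1}]\qquad(\Re z>0).
\end{equation}
Let $\mathcal X_0$ be the closed span of the orbit of $[K]$, and let $\Lambda_0$
generate $\Sigma|_{\mathcal X_0}$. By \eqref{eq:res},
\[
\norm{(z-\Lambda_0)^{-1}}\le\min\bigl\{\norm{(z-A)^{-1}Q},\norm{P(z-A)^{-1}}\bigr\}
\qquad(\Re z>0).
\]
The right side stays bounded as $z$ tends to a point of $i\R\setminus\Gamma$. Hence
$\sigma(\Lambda_0)\cap i\R\subset\Gamma$.

Fix $\lambda\in i\R$. The contractions
$d_\delta:=\delta(\lambda+\delta-\Lambda_0)^{-1}$ commute with $\Sigma$, and
$d_\delta^2[K]=[E_{\lambda,\delta}KE_{\lambda,\delta}]\to0$. So $d_\delta^2\to0$
strongly on $\mathcal X_0$. Now $d_\delta$ is the identity on
$\ker(\lambda-\Lambda_0)$, and $1-d_\delta^2$ maps into $\ran(\lambda-\Lambda_0)$.
Consequently
\begin{equation}\label{eq:inj}
\lambda-\Lambda_0\text{ is injective and has dense range, for every }\lambda\in i\R .
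\end{equation}

\emph{Case (c).} Theorem~\ref{thm:ABLV} applies to $\Lambda_0$. It gives
$\nu(K)=\norm{\Sigma(a)[K]}\to0$.

\emph{Case (b).} Let $\Pi$ be the projection onto $X_r$ along $X_s$ from
Theorem~\ref{thm:JdLG}. Both subspaces are invariant under $S$ and $P$, so $\Pi$
commutes with these. The set $\{(1-\Pi)KS(a)x:a\ge0,\ \norm x\le1\}\subset X_s$ has a
finite $\varepsilon$-net $y_1,\dots,y_m\in X_s$. Hence
\[
\norm{\M_\tau((1-\Pi)K)}\le M\varepsilon
+\sum_{j=1}^m\ \sup_{\norm g\le1}\frac1\tau\int_0^\tau|g(S(a)y_j)|\,da .
\]
By the uniformity in \eqref{eq:aws} we get $\nu((1-\Pi)K)=0$, that is,
$[K]=[\Pi K]$.

Every vector of $X_r$ has a relatively compact orbit, being a limit of finite sums of
eigenvectors. Apply the Arzel\`a--Ascoli theorem to the maps $S(a)$ on the compact
closure of $\{\Pi Kx:\norm x\le1\}$. It shows that $\{S(a)\Pi K:a\ge0\}$ is relatively
compact in $\B(X)$. So the orbit of $[K]$, and with it every orbit in $\mathcal X_0$,
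is relatively norm compact. By \eqref{eq:inj}, $\Lambda_0$ has no eigenvalue in $i\R$.
The last part of Theorem~\ref{thm:JdLG} again gives
$\nu(K)=\norm{\Sigma(a)[K]}\to0$.
\end{proof}

\section{Evolutions}\label{s:evol}

\subsection{Definition and a product rule}

An \emph{evolution} for densely defined operators $A(t)$ is a strongly continuous
family $U(t,s)\in\B(X)$, $s\le t$, with $U(t,r)U(r,s)=U(t,s)$, such that
$t\mapsto U(t,s)x$ solves $y'=A(t)y$, $y(s)=x$, for every $x\in D(A(s))$.

\begin{lm}\label{lm:prod}
Let $U_1,U_2$ be evolutions for $A_1,A_2$ on $[s,t]$. Let $B\in W^{1,1}_*$, and let $G$
be strongly continuous. Suppose that, for every $r$, $B(r)$ maps $D(A_2(r))$ into
$D(A_1(r))$ and $A_1(r)B(r)-B(r)A_2(r)\subset G(r)$. Then
\[
B(t)U_2(t,s)-U_1(t,s)B(s)=\int_s^tU_1(t,r)\bigl(B'(r)-G(r)\bigr)U_2(r,s)\,dr .
\]
\end{lm}

\begin{proof}
Let $x\in D(A_2(s))$ and $u(r):=U_2(r,s)x$. Put
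$f(r):=U_1(t,r)B(r)u(r)+\int_s^rU_1(t,q)G(q)u(q)\,dq$. Writing
$U_1(t,r)=U_1(t,r+h)U_1(r+h,r)$, we find for every $r<t$ that
\[
f(r+h)-f(r)=U_1(t,r+h)\bigl(B(r+h)-B(r)\bigr)u(r)+o(h)\qquad(h\searrow0).
\]
Let $b$ be an integrable majorant of $\norm{B'}$. For a suitable constant $c$, the
continuous function $r\mapsto\norm{f(r)-f(r_0)}-c\int_{r_0}^rb$ thus has a nonpositive
upper right derivative everywhere. So it is nonincreasing for each $r_0$, and $f$ is
absolutely continuous. Apply Lebesgue's differentiation theorem to $b$, and to
$B'(\cdot)y$ for $y$ in a countable dense subset of the range of $u$. It shows that $f$
has the right derivative $U_1(t,r)B'(r)u(r)$ almost everywhere. Integration, after
applying linear functionals, gives the formula on the dense set $D(A_2(s))$.
\end{proof}

The following is assumed in all our adiabatic theorems.

\begin{cond}\label{cond}
(i) There is an $M$ such that every $A(t)$ generates a strongly continuous semigroup
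$S_t$ bounded by $M$, and for every $T>0$ there is an evolution $U_T$ for $TA$ bounded
by $M$. The map $t\mapsto R(t):=(1-A(t))^{-1}$ belongs to $W^{1,1}_*$.

(ii) The $P(t)$ are bounded projections with $P(t)A(t)\subset A(t)P(t)$, and
$P\in W^{1,1}_*$.
\end{cond}

The domains may depend on $t$. Part (i) holds under the hypotheses of
\cite[Sections~5 and~6]{S11}: the domain $D$ is constant, $A$ is $(M,0)$-stable in
Kato's sense (for example, the $A(t)$ generate contraction semigroups), and
$t\mapsto A(t)x$ is continuously differentiable for $x\in D$. See
\cite[Sections~2.1 and~3.2]{S11}.

\subsection{The adiabatic evolution}

Besides $L=QP'P$ we need the coupling $\tilde L:=PQ'Q$ of the family $Q$.
Differentiating $P=P^2$ shows that $PP'Px=QP'Qx=0$ almost everywhere, for each $x$. We
may therefore take $P'=L-\tilde L$, and then $[P',P]=L+\tilde L$. Define $V_T$ by the
Volterra equation
\begin{equation}\label{eq:V}
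V_T(t,s)=U_T(t,s)+\int_s^tU_T(t,r)[P'(r),P(r)]V_T(r,s)\,dr .
\end{equation}
Iteration gives a unique strongly continuous solution, which is bounded uniformly in
$T$. It is unchanged if $P$ and $Q$ are interchanged. If $P'$ is strongly continuous and
the evolution for $TA+[P',P]$ exists, that evolution equals $V_T$ by
Lemma~\ref{lm:prod}. For a family $K$ put
\[
F_T[K](t,s):=\int_s^tU_T(t,r)K(r)U_T(r,s)\,dr .
\]
For $s\le r\le t$ we have
\begin{equation}\label{eq:cocycle}
F_T[K](t,s)=F_T[K](t,r)U_T(r,s)+U_T(t,r)F_T[K](r,s).
\end{equation}

\begin{lm}\label{lm:V}
Under Condition~\ref{cond} we have $P(t)V_T(t,s)=V_T(t,s)P(s)$. Moreover, with $c$
independent of $T$,
\[
\sup_\Delta\norm{(U_T(t,s)-V_T(t,s))P(s)}\le c\,\sup_\Delta\norm{F_T[L]}.
\]
\end{lm}

\begin{proof}
Lemma~\ref{lm:prod} gives $P(t)U_T(t,s)=U_T(t,s)P(s)+F_T[P'](t,s)$. Multiply
\eqref{eq:V} by $P(t)$, insert this identity in both terms and change the order of
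integration. For $W(t):=P(t)V_T(t,s)$ this yields
\[
W(t)=U_T(t,s)P(s)+\int_s^tU_T(t,r)\bigl(P'+P[P',P]\bigr)(r)V_T(r,s)\,dr .
\]
Now $P'+P[P',P]=L=[P',P]P$. So $W$ solves the same Volterra equation as
$V_T(\cdot,s)P(s)$, and the two coincide. Since $L=LP$, the integrand also equals
$U_T(t,r)L(r)W(r)$. Inserting the equation into itself once, we obtain
\[
W(t)-U_T(t,s)P(s)=F_T[L](t,s)P(s)+\int_s^tF_T[L](t,q)L(q)W(q)\,dq .\qedhere
\]
\end{proof}

\subsection{When does a perturbation average out?}

We write $\M^t_\tau$ and $\nu_t$ for the objects of Section~\ref{s:frozen} formed with
$A(t)$. By the Trotter--Kato theorem, $t\mapsto\M^t_\tau C$ is strongly continuous for
fixed $C$. So $\norm{\M^t_\tau C}$ and $\sup_{\tau\ge n}\norm{\M^t_\tau C}$ are lower
semicontinuous in $t$, and they are Lipschitz in $C$. It follows that
$\norm{\M^t_\tau K(t)}$ and $\nu_t(K(t))$ are measurable for $K\in L^1(I,\B(X))$.

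\begin{thm}\label{thm:avg}
Assume Condition~\ref{cond}\textup{(i)}. Let $K\in L^1(I,\B(X))$, and let $K(t)$ be
localized for $A(t)$ for almost every $t$. Then
\begin{equation}\label{eq:avg}
\limsup_{T\to\infty}\ \sup_\Delta\norm{F_T[K]}\le M^2\int_0^1\nu_t(K(t))\,dt .
\end{equation}
\end{thm}

\begin{proof}
Both sides are continuous seminorms on $L^1:=L^1(I,\B(X))$. So the set $\mathcal G$ of
all $K\in L^1$ that satisfy \eqref{eq:avg} is closed.

\emph{Step 1: both seminorms vanish on $[R,C]$ for $C\in L^1$.} For the right side this
is Lemma~\ref{lm:nu}(ii). For the left side we may assume that $C$ is smooth. Then
$B:=RCR$ is in $W^{1,1}_*$, and $AB-BA\subset[R,C]$ because $AR=R-1$. By
Lemma~\ref{lm:prod},
\[
T\,F_T\bigl[[R,C]\bigr](t,s)=F_T[B'](t,s)-B(t)U_T(t,s)+U_T(t,s)B(s),
\]
and this is bounded in $T$. In particular, $\mathcal G$ is invariant under the addition
of such commutators.

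\emph{Step 2: $K=R^2CR^2$ lies in $\mathcal G$ for $C\in L^1$.} We may assume that $C$
is norm continuous. Fix $\tau>0$, put $h:=\tau/T$, and let $a\le s\le t\le a+h$ in $I$.
Write $\approx$ for equality up to an error whose norm tends to $0$ as $T\to\infty$,
uniformly in $a,s,t$.

Lemma~\ref{lm:prod} with $U_1=U_2=U_T$, $B=R$ and $G=0$ gives
$R(a)U_T(t,s)\approx U_T(t,s)R(a)$. Next apply it with
\[
U_1=U_T,\quad U_2(t,s)=S_a(T(t-s)),\quad B(r)=R(r)R(a),\quad G(r)=T(R(r)-R(a)).
\]
Here $\int_s^t\norm G\le\tau\sup_{|r-a|\le h}\norm{R(r)-R(a)}\to0$. Hence
\[
R(a)^2U_T(t,s)\approx U_T(t,s)R(a)^2\approx S_a(T(t-s))R(a)^2 .
\]
Using this on either side of $K(r)\approx K(a)$, we get
\[
h^{-1}F_T[K](a+h,a)\approx\M^a_\tau K(a).
\]
Let $m(a):=\norm{\M^a_\tau K(a)}$ on $I$, and $m:=0$ elsewhere. The mean of
$h\sum_jm(\theta+jh)$ over $\theta\in[0,h)$ is $\int_0^1m$. Choose $\theta$ for which the
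sum does not exceed this mean. Cut an arbitrary interval $[s,t]\subset I$ at the points
$\theta+jh$ and use \eqref{eq:cocycle}. There are at most $1/h$ complete pieces, and the
incomplete ones contribute $O(h)$. So the left side of \eqref{eq:avg} is at most
$M^2\int_0^1\norm{\M^a_\tau K(a)}\,da$. Let $\tau\to\infty$ through the integers and
apply the reverse Fatou lemma.

\emph{Step 3: localized $K$.} Let $C,C_1,C_2\in L^1$. Since
$R^4C-R^2CR^2=[R,R^3C+R^2CR]$, we have $R^4C\in\mathcal G$. By \eqref{eq:J}, $J_n^3RC$ is
of this form and converges to $RC$ in $L^1$. So $RC\in\mathcal G$, and therefore
\[
RC_1+C_2R=R(C_1+C_2)-[R,C_2]\in\mathcal G .
\]
Finally, $K-(1-J_n)K(1-J_n)=J_nK+(1-J_n)KJ_n$ is of this last form. For $K$ as in the
theorem, it converges to $K$ in $L^1$ by dominated convergence.
\end{proof}

\section{An adiabatic theorem with a gap on the imaginary axis}\label{s:gap}

\subsection{The theorem}

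If the two spectra overlap, the usual contour integral that solves the commutator
equation is unavailable. We use instead a principle familiar from microlocal analysis:
two functions of time that oscillate with disjoint sets of frequencies are almost
orthogonal.

\begin{thm}\label{thm:gap}
Assume Condition~\ref{cond} and $P'\in W^{1,1}_*$. Suppose that
$P(t)X\subset D(A(t))$ and $\Gamma(t)=\emptyset$ for every $t\in I$. Then
\[
\sup_\Delta\norm{U_T-V_T}=O(1/T)\qquad(T\to\infty).
\]
\end{thm}

\begin{proof}
We show that $\sup_\Delta\norm{F_T[L]}=O(1/T)$ in two situations. In the first,
$P(t)X\subset D(A(t))$ for all $t$, and we put $\gamma:=0$. In the second,
$Q(t)X\subset D(A(t))$ for all $t$, and we put $\gamma:=1$. Lemma~\ref{lm:V}, applied to
$P$ and to $Q$, then proves the theorem.

\emph{Step 1: a frequency cutoff.} For $\Pi\in\{P,Q\}$ and $\omega\in\R$ let
$N_\Pi(r,\omega):=1+(i\omega-1)R(r)\Pi(r)$. This is norm continuous in $(r,\omega)$. It
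is invertible exactly when $i\omega\notin\sigma(A(r)|_{\Pi(r)X})$.

Consider the family $\Pi$ whose ranges lie in the domains. Then $Z:=(1-A)\Pi$ is norm
continuous, since $Z+1-\Pi=(R\Pi+1-\Pi)^{-1}$. So $N_\Pi$ is invertible for large
$|\omega|$, uniformly in $r$, and
\begin{equation}\label{eq:exp}
N_\Pi^{-1}\Pi=Z(i\omega-1+Z)^{-1}
=\frac Z{i\omega+1}+\frac{Z(2-Z)}{(i\omega+1)^2}+O(|\omega|^{-3}).
\end{equation}
The $\omega$-derivatives of the remainder are $O(|\omega|^{-3})$ as well.

At a given $r_0$, the sets of $\omega$ where $N_P$ and $N_Q$ fail to be invertible are
closed and disjoint, and one of them is compact. Hence there is a smooth $\chi$ on $\R$,
equal to $\gamma$ for large $|\omega|$, such that $N_Q(r_0,\cdot)$ is invertible on
$\supp\chi$ and $N_P(r_0,\cdot)$ is invertible on $\supp(1-\chi)$. By continuity this
persists for $r$ in a compact interval $J$ that is a neighbourhood of $r_0$ in $I$. By
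compactness of $I$ and \eqref{eq:cocycle}, it is enough to treat $s,t\in J$.

\emph{Step 2: two kernels.} With $\hat f(\omega)=\int e^{-i\omega a}f(a)\,da$, define
$\phi$, $k_r$ and $l_r$ for $r\in J$ by
\[
\hat\phi=\chi-\gamma,\qquad\hat k_r=\chi\,N_Q(r,\cdot)^{-1}Q(r),\qquad
\hat l_r=(1-\chi)\,N_P(r,\cdot)^{-1}P(r).
\]
The two explicit terms in \eqref{eq:exp} are transforms of multiples of
$e^{-a}1_{a>0}$ and $ae^{-a}1_{a>0}$. Hence $k_r$ and $l_r$ are continuously
differentiable up to $0$ on each half-line. They, their derivatives and $\phi$ are bounded
by a multiple of $\kappa(a):=(1+|a|)^{-3}$, uniformly in $r\in J$. We have
$(1+(i\omega-1)R(r))\hat k_r=\chi Q(r)$, and similarly for $\hat l_r$. In terms of
$a\ne0$ and the jumps at $0$, this says that
\begin{align*}
R(r)k_r'-(R(r)-1)k_r&=\phi\,Q(r),&R(r)\bigl(k_r(0+)-k_r(0-)\bigr)&=\gamma\,Q(r),\\
l_r'R(r)-l_r(R(r)-1)&=-\phi\,P(r),&\bigl(l_r(0+)-l_r(0-)\bigr)R(r)&=(1-\gamma)P(r).
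\end{align*}

\emph{Step 3: the frequencies of the evolution.} Let $\phi_T(a):=T\phi(Ta)$, and let $b$
be an integrable majorant of $\norm{R'}$. For $s<r<t$ put
\[
e(r):=\kappa(T(t-r))+\kappa(T(r-s))
+\int_s^t\kappa(T(p-r))\bigl(b(p)+T\norm{R(p)-R(r)}\bigr)\,dp .
\]
By \eqref{eq:shift}, $\int_s^te(r)\,dr=O(1/T)$, uniformly in $s$ and $t$.

Apply Lemma~\ref{lm:prod} on $[s,r]$ and on $[r,t]$, with $U_1=U_T$, $U_2=1$ and
$B(p)=R(p)k_r(T(p-r))$. Suppressing the argument of $k_r$, we have
$G(p)=T(R(p)-1)k_r$ and
\[
B'(p)-G(p)=\phi_T(p-r)Q(r)+R'(p)k_r+T(R(p)-R(r))(k_r'-k_r).
\]
Multiply the first identity by $U_T(t,r)$ on the left and add the second. The result is
\begin{equation}\label{eq:I}
\gamma\,U_T(t,r)Q(r)=-\int_s^t\phi_T(p-r)U_T(t,p)Q(r)\,dp+O(e(r)).
\end{equation}
Now take $U_1=1$, $U_2=U_T$ and $B(q)=l_r(T(r-q))R(q)$. Then $G(q)=-Tl_r(R(q)-1)$ and
\[
B'(q)-G(q)=\phi_T(r-q)P(r)+l_rR'(q)+T(l_r-l_r')(R(q)-R(r)).
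\]
In the same way we obtain
\begin{equation}\label{eq:II}
(1-\gamma)P(r)U_T(r,s)=\int_s^t\phi_T(r-q)P(r)U_T(q,s)\,dq+O(e(r)).
\end{equation}

\emph{Step 4: conclusion.} Multiply \eqref{eq:I} by $L(r)U_T(r,s)$ on the right, and
\eqref{eq:II} by $U_T(t,r)L(r)$ on the left. Add the results and integrate over $r$. Since
$L=QLP$, we get
\[
F_T[L](t,s)=\int_s^t\!\!\int_s^t\phi_T(p-q)\,U_T(t,p)\bigl(L(p)-L(q)\bigr)U_T(q,s)\,dp\,dq
+O(1/T).
\]
As $L\in W^{1,1}_*$, the double integral is $O(1/T)$ by \eqref{eq:shift}.
\end{proof}

\subsection{What is gained? An example}

The hypotheses of \cite[Satz~5.2]{S11} imply those of Theorem~\ref{thm:gap}. The converse
fails.

\begin{ex}
Let $B$ be the right shift on $\ell^2$, and let $X:=\ell^2\oplus\ell^2$. Put
$A_0:=(B-1+\frac i2)\oplus(B-1-\frac i2)$ and $P_0:=1\oplus0$. Let $A(t)$ and $P(t)$ arise
from these by conjugation with the rotation through the angle $t$ that mixes the two
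summands. Every $A(t)$ is dissipative and has no eigenvalues. Its spectrum consists of two
overlapping discs, so it has no nontrivial Riesz projection. Each disc touches $i\R$, so
neither part is exponentially damped. But they touch it at the different points
$\pm\frac i2$, and Theorem~\ref{thm:gap} applies. $\blacktriangleleft$
\end{ex}

\section{Adiabatic theorems without a gap}\label{s:nogap}

\subsection{The main theorem and its consequences}

\begin{thm}\label{thm:main}
Assume Condition~\ref{cond} and $L\in L^1(I,\B(X))$. Suppose that, for almost every
$t\in I$, the coupling $L(t)$ is localized for $A(t)$ and satisfies \eqref{eq:NR}, and that
one of the following holds:
\begin{itemize}
\item[(a)] $X$ is a Hilbert space;
\item[(b)] $X$ is reflexive and $L(t)$ is compact;
\item[(c)] $\Gamma(t)$ is countable.
\end{itemize}
Then
\begin{equation}\label{eq:one}
\sup_{(s,t)\in\Delta}\norm{(U_T(t,s)-V_T(t,s))P(s)}\longrightarrow0\qquad(T\to\infty),
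\end{equation}
and in particular \eqref{eq:ad} holds. If the hypotheses also hold with $P$ and $Q$
interchanged, then $\sup_\Delta\norm{U_T-V_T}\to0$.
\end{thm}

\begin{proof}
By Proposition~\ref{prop:frozen}, $\nu_t(L(t))=0$ for almost every $t$.
Theorem~\ref{thm:avg} gives $\sup_\Delta\norm{F_T[L]}\to0$, and Lemma~\ref{lm:V} turns this
into \eqref{eq:one}. The same lemma gives $Q(t)V_T(t,s)P(s)=0$, whence \eqref{eq:ad}. For
the last claim, add \eqref{eq:one} for $P$ and for $Q$.
\end{proof}

The hypothesis $L\in L^1(I,\B(X))$ holds if $P\in W^{1,1}(I,\B(X))$. It is automatic if
$\rk P(0)<\infty$. Indeed, $L$ is then the pointwise norm limit of the norm measurable maps
$t\mapsto Q(t)P'(t)P(\lfloor nt\rfloor/n)$.

If $\rk P(0)<\infty$ and $X$ is reflexive, then even $P\in W^{1,1}(I,\B(X))$ is automatic.
To see this, put $P_0:=P(t_0)$. The maps $PP_0$ and $P_0P$ are absolutely continuous with
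values in reflexive subspaces of $\B(X)$, so they lie in $W^{1,1}$. Near $t_0$ we have
$P=PP_0\,(P_0PP_0|_{P_0X})^{-1}P_0P$.

\begin{cor}\label{cor:eig}
Assume Condition~\ref{cond}. Let $\rk P(0)<\infty$, or let $\rk Q(0)<\infty$ and
$P\in W^{1,1}(I,\B(X))$. Suppose that, for almost every $t$,
\[
Q(t)X\subset\overline{\ran}(\lambda-A(t))\quad\text{for all }\lambda\in\Gamma(t).
\]
Then \eqref{eq:one} and \eqref{eq:ad} hold.
\end{cor}

\begin{proof}
The ranks are constant by continuity. So $\Gamma(t)$ is finite and $L(t)$ is compact. Apply
Lemma~\ref{lm:NR}(i) and case (c).
\end{proof}

If $P(t)X\subset\ker(A(t)-\lambda(t))^m$, then
$\Gamma(t)\subset\{\lambda(t)\}\cap i\R$. Corollary~\ref{cor:eig} therefore contains
\cite[Satz~6.4]{S11} and the corresponding theorem of \cite{S19} for non-semisimple
eigenvalues, with all assumptions on the resolvent near $\lambda(t)$ removed. At times with
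$\Re\lambda(t)<0$ even the range condition disappears, and $\lambda(t)$ may be an interior
point of the spectrum.

\begin{cor}\label{cor:refl}
Assume Condition~\ref{cond}. Let $X$ be reflexive and $P\in W^{1,1}(I,\B(X))$. Suppose that,
for almost every $t$, $P'(t)$ is compact and $A(t)|_{P(t)X}$ and $A(t)|_{Q(t)X}$ have no
common eigenvalue in $i\R$. Then $\sup_\Delta\norm{U_T-V_T}\to0$.

The hypothesis on eigenvalues holds, in particular, if $A(t)$ is a normal operator in a
Hilbert space and $P(t)$ is its spectral projection for an arbitrary Borel set depending on
$t$.
\end{cor}

\begin{proof}
Apply Lemma~\ref{lm:NR}(ii) and case (b) to $L$ and $\tilde L$. For a spectral projection,
each eigenspace lies entirely in $P(t)X$ or entirely in $Q(t)X$.
\end{proof}

Here the two continuous spectra may even coincide. For finite rank, the corollary includes
the statement of \cite{S19} on reflexive spaces.

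\begin{cor}\label{cor:null}
Assume Condition~\ref{cond} and $P\in W^{1,1}(I,\B(X))$. If $P(t)X\subset D(A(t))$ and
$\Gamma(t)=\emptyset$ for almost every $t$, then $\sup_\Delta\norm{U_T-V_T}\to0$.
\end{cor}

\begin{proof}
Both couplings are localized, \eqref{eq:NR} is vacuous, and case (c) applies.
\end{proof}

The gapless theorem of \cite{AFGG}, which allows infinite rank and asserts strong
convergence, is also a consequence. There $P$ is continuously differentiable in norm,
$A(t)P(t)=0$, and $Q(t)X=\overline{\ran}\,A(t)$ almost everywhere. Let $W'=[P',P]W$ with
$W(0)=1$. Take $x=P(0)x$ and $g=P(0)^*g$ with $g(x)=1$. The rank one projections
$P_1(t):=g(W(t)^{-1}\,\cdot\,)\,W(t)x$ commute with $A(t)$, and their contact sets lie in
$\{0\}$. Their coupling $P'P_1$ maps into $Q(t)X$. So Lemma~\ref{lm:NR}(i) and case (c)
apply to $P_1$. By Lemma~\ref{lm:prod} with $B=WP(0)$ and $U_2=1$, the adiabatic evolution
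of $P_1$ takes $x$ to $W(t)x$. Hence $U_T(t,0)x\to W(t)x$ uniformly in $t$.

\subsection{How sharp is the theorem? A converse and two examples}

We test the theorem on families obtained by similarity transformations, the type used for
the standard examples in \cite[Section~4.2]{S11}.

\begin{prop}\label{prop:nec}
Let $A(t)=\Theta(t)^{-1}A_0\Theta(t)$ and $P(t)=\Theta(t)^{-1}P_0\Theta(t)$ satisfy
Condition~\ref{cond}, where the $\Theta(t)\in\B(X)$ are invertible and continuously
differentiable in norm. If \eqref{eq:ad} holds, then $\nu_s(L(s))=0$, and so $L(s)$ is
non-resonant, for every $s\in[0,1)$.
\end{prop}

\begin{proof}
Put $Q_0:=1-P_0$, $C:=\Theta'\Theta^{-1}$ and
$\tilde U(t,s):=\Theta(t)U_T(t,s)\Theta(s)^{-1}$. Lemma~\ref{lm:prod} with $B=\Theta$ and
$G=0$ gives
\[
\tilde U(t,s)=e^{(t-s)TA_0}+\int_s^te^{(t-r)TA_0}C(r)\tilde U(r,s)\,dr .
\]
With $\M$ and $\nu$ formed from $A_0$, it follows that
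\[
Q_0\tilde U(s+h,s)P_0=h\,\M_{hT}(Q_0C(s)P_0)+o(h)\qquad(h\searrow0),
\]
uniformly in $T$. Let first $T\to\infty$ and then $h\searrow0$. By \eqref{eq:ad} we get
$\nu(Q_0C(s)P_0)=0$. Since $L=-\Theta^{-1}Q_0CP_0\Theta$, this means that
$\nu_s(L(s))=0$. Non-resonance follows from Proposition~\ref{prop:frozen}.
\end{proof}

For such families in a Hilbert space, with $A_0$ bounded on $P_0X$ or on $Q_0X$, the adiabatic
statement \eqref{eq:ad} is therefore \emph{equivalent} to the validity of \eqref{eq:NR} for
almost every $t$.

Our first example shows that localization cannot be omitted, even for skew-adjoint operators
with a uniform gap.

\begin{ex}\label{ex:loc}
Let $X:=\ell^2(\mathbb N,\C^3)$. Let $\Theta(t)$ rotate the first two coordinates of $\C^3$
through the angle $t$, and let $P_0$ project onto the first coordinate. Put
\[
B_n(t):=i\,\Theta(t)^{-1}
\begin{pmatrix}0&0&0\\0&0&e^{-int}\\0&e^{int}&0\end{pmatrix}\Theta(t),\qquad
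A(t):=\bigoplus_n\bigl(3in^2+B_n(t)\bigr),
\]
and $P(t):=\bigoplus_n\Theta(t)^{-1}P_0\Theta(t)$. The $A(t)$ are skew-adjoint on a common
domain. They are strongly continuously differentiable there because $\norm{B_n'}=O(n)$. So
Condition~\ref{cond} holds, and $P$ is smooth. The spectra $\{3in^2\}$ and $\{3in^2\pm i\}$ of
the two parts have distance $1$, so $\Gamma(t)=\emptyset$.

However, $\int_0^tB_n=O(1/n)$. An integration by parts shows that, for fixed $T$, the evolution
for $TB_n$ tends to $1$ as $n\to\infty$. Hence
$\norm{Q(t)U_T(t,0)P(0)}\ge\norm{Q(t)P(0)}=\sin t$ for every $T$. $\blacktriangleleft$
\end{ex}

The second example shows that outside the cases (a)--(c) the theorem can fail, even if $P'$ has
rank one.

\begin{ex}\label{ex:horo}
Let $\varphi$ be the horocycle flow on the unit tangent bundle $\Omega$ of a compact hyperbolic
surface. Its only invariant probability measure is the normalized volume $\mu$ \cite{Fu}, and it
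is mixing \cite{Ma}. Let
\[
Y:=L^1(\mu),\qquad Z:=\Bigl\{z\in C(\Omega):\int z\,d\mu=0\Bigr\},\qquad X:=Y\oplus Z .
\]
Let $P_0$ project onto $Y$, and let $A_0$ generate the isometric group of composition with
$\varphi_a$ on both summands. Fix a real $f\in Z\setminus\{0\}$ and put
$K(y,z):=(0,f\int fy\,d\mu)$. Then $K^2=0$. Define $A(t)$ and $P(t)$ as in
Proposition~\ref{prop:nec}, with $\Theta(t):=1-tK$. Condition~\ref{cond} holds, with
$U_T(t,s)=\Theta(t)^{-1}e^{(t-s)(TA_0-K)}\Theta(s)$. Moreover $P'(t)=L(t)=K$, and $K$ commutes
with $\Theta(t)$.

To see that $K$ is non-resonant, let $\lambda\in i\R$, and take a functional on $Z$ that
annihilates $\ran(\lambda-A_0|_Z)$. Extend it by $0$ on the constants. We get a complex measure
$m$ with $m(\Omega)=0$ and $(\varphi_a)_*m=e^{\lambda a}m$. Then $|m|$ is invariant, so it is a
multiple of $\mu$. The density of $m$ is thus a bounded eigenfunction of the flow. By mixing it is
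constant, and so $m=0$. Hence Lemma~\ref{lm:NR}(i) applies.

On the other hand, $\M_\tau K:Y\to Z$ has the continuous integral kernel
\[
(\omega,\omega')\mapsto\frac1\tau\int_0^\tau f(\varphi_{\tau-a}\omega)f(\varphi_{-a}\omega')\,da .
\]
Its norm is the maximum modulus of this kernel. Setting $\omega'=\varphi_\tau\omega$ and
integrating over $\omega$, we find $\norm{\M_\tau K}\ge\int f^2d\mu>0$. By
Proposition~\ref{prop:nec}, \eqref{eq:ad} fails. $\blacktriangleleft$
\end{ex}

\section{An application: the massless Dirac sea}\label{s:appl}

Let $H_0:=-i\alpha\cdot\nabla$ be the free massless Dirac operator in $L^2(\R^3,\C^4)$, with
domain $H^1$. Put $w(x):=(1+|x|)^{-1}$. Let $t\mapsto v(t)$ be a continuously differentiable map
from $I$ into the space of bounded Hermitian $4\times4$ matrix functions on $\R^3$, with
$\theta:=\sup_t\norm{v(t)}_\infty<\frac12$. Set
\[
H(t):=H_0+w\,v(t)\,w,\qquad A(t):=-iH(t),\qquad P(t):=1_{(-\infty,0)}(H(t)).
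\]
By Weyl's theorem $\sigma(H(t))=\R$. So the sea $P(t)X$ is protected by no gap, and it has
infinite dimension and codimension.

\begin{thm}
In this situation $\sup_\Delta\norm{U_T-V_T}\to0$ as $T\to\infty$. In particular, the probability
of a transition to positive energy tends to $0$ uniformly over all normalized initial states of
negative energy.
\end{thm}

\begin{proof}
The $A(t)$ are skew-adjoint on a common domain and continuously differentiable there, so
Condition~\ref{cond}(i) holds. Hardy's inequality gives $\norm{w\psi}\le2\norm{H_0\psi}$. Hence
$\norm{H(t)\psi}\ge(1-2\theta)\norm{H_0\psi}$, and $\norm{w\psi}\le c\norm{H(t)\psi}$ with
$c:=2/(1-2\theta)$. In particular $\ker H(t)=0$. For real $y\ne0$ the operators
$B(t,y):=w(H(t)-iy)^{-1}$ satisfy
\[
\norm{B(t,y)}\le\min\{c,1/|y|\}.
\]
They are compact by Rellich's theorem, and norm continuous in $(t,y)$. By the spectral theorem,
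$P(t)$ is the strong limit of $\frac12-\frac1{2\pi}\int_{1/n<|y|<n}(H(t)-iy)^{-1}dy$. Therefore
\[
P(t)-P(s)=\frac1{2\pi}\int_\R B(t,-y)^*\bigl(v(t)-v(s)\bigr)B(s,y)\,dy ,
\]
and the integral converges in norm. By dominated convergence, $P$ is continuously differentiable in
norm and $P'(t)$ is compact. Corollary~\ref{cor:refl} now gives the assertion.
\end{proof}

\end{document}
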